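\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Worst-case retrieval in dense associative memories: sharp conditions on radius and load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dense associative memory of degree $p\ge3$ stores on the order of $N^{p-1}/\log N$ random patterns in $N$ binary neurons. We determine how many errors it corrects when they are placed by an adversary who knows all the patterns. The answer is $(\rho_p+o(1))N$, where $\rho_p=1/(2+2^{p/(p-1)})$. It holds for parallel and for random asynchronous updates, and for every number of patterns from three up to the threshold at which a pattern stops being a fixed point. Inside this radius, parallel updates remove all errors in $O(\log\log N)$ steps. Just outside it, an explicit input is captured by a mixture of three patterns. With $\alpha N^{p-1}$ patterns and $\alpha$ small, almost the same radius is corrected up to a fraction of errors that is exponentially small in $1/\alpha$. The results extend to a class of activation functions $f$, for which the radius solves $f(1-2\rho)=2f(2\rho)$.
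\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\xi^1,\dots,\xi^M$ be independent uniform patterns in $\{\pm1\}^N$. A dense associative memory assigns to a state $x\in\{\pm1\}^N$ the local fields and updates
\begin{equation}\label{eq:model}
h_i(x)=\sum_{\mu=1}^M\xi_i^\mu\,g_N\Big(\frac1N\sum_{j\ne i}\xi_j^\mu x_j\Big),
\qquad T_i(x)=\sgn h_i(x),
\end{equation}
with $T_i(x)=x_i$ when $h_i(x)=0$. The activation $g_N(t)=t$ gives the Hopfield network \cite{Hop82}. The network of degree $p$ of Krotov and Hopfield \cite{KH16} has $g_N(t)\approx t^{p-1}$, as do the earlier higher-order Hebbian networks \cite{AA87,Gar87}. The \emph{parallel dynamics} is $x^{t+1}=T(x^t)$. The \emph{asynchronous dynamics} picks a uniformly random neuron $i$ at each step and replaces $x_i$ by $T_i(x)$.

Such a network is meant to restore a pattern from a corrupted copy. We study the strongest form of this task. Writing $d$ for the Hamming distance, we ask for which $\rho$ and $M$
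\begin{equation}\label{eq:goal}
\text{every } x^0 \text{ with } d(x^0,\xi^\nu)\le\rho N \text{ is carried to }\xi^\nu .
\end{equation}
The errors in \eqref{eq:goal} may depend on all the stored patterns. For every degree $p\ge3$, we find conditions on $\rho$ and $M$ that are both sufficient and necessary, with matching constants.

\subsection{Related work}

\paragraph{Storage and random errors}
In the Hopfield network, a given pattern is a fixed point up to $M\sim N/(2\log N)$ \cite{MPRV87}, and this constant is sharp \cite{Bov99}. For degree $p$, Krotov and Hopfield \cite{KH16} predicted the capacity $N^{p-1}/(2(2p-3)!!\log N)$. Stability below this load was established by Demircigil et al.\ \cite{DHLUV17} for a closely related rule. Gayrard \cite{Gay25} proved it for the Krotov--Hopfield rule and also treated mixtures of patterns. At loads $\alpha N^{p-1}$, Newman \cite{New88} proved that the patterns are surrounded by energy barriers. A barrier does not identify the inputs that reach the pattern, because an input may start with an energy above it.

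For randomly placed errors, Burshtein \cite{Bur98} showed that higher-order Hebbian networks correct any fraction $\rho<1/2$ at loads of order $N^{p-1}/\log N$. One-step retrieval from a noisy probe is studied in \cite{BZM22}. The generating functional analyses \cite{Mim25,SK26} describe trajectories at load $\alpha N^{p-1}$, again starting from independent errors.

\paragraph{Worst-case errors}
Koml\'os and Paturi \cite{KP88} proved \eqref{eq:goal} for the Hopfield network with $\rho=0.024$ and $M<N/(4\log N)$. They obtained convergence in $O(\log\log N)$ steps, together with an approximate version at small linear load. For $p\ge3$ the patterns far outnumber the neurons, so they no longer form a nearly orthogonal system.

Gaikwad \cite{Gai26} recently derived adversarial guarantees for $p\ge3$ under a separation assumption and a bound on the interference at each neuron, both uniform over a Hamming ball. For random patterns, the separation asserted there is that competing overlaps are $O(\sqrt{\log N/N})$. This is true for errors independent of the competing patterns, but it cannot hold on a whole ball of linear radius. Flipping $\rho N$ sites at which $\xi^\nu$ and $\xi^\mu$ disagree creates an overlap $2\rho+o(1)$ with $\xi^\mu$. The following questions therefore remain.
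\begin{quote}
Does a dense associative memory correct a linear number of arbitrary errors at its full storage capacity? What is the largest fraction that it corrects, and which inputs determine that fraction?
\end{quote}

\subsection{Main contribution}

For the Krotov--Hopfield network of degree $p\ge3$, put
\begin{equation}\label{eq:rhop}
\rho_p=\frac1{2+2^{p/(p-1)}},\qquad M_p=\frac{N^{p-1}}{2(2p-3)!!\log N}.
\end{equation}
Our results for this network are as follows.
\begin{enumerate}
\item If $\rho<\rho_p$ and $M\le(1-\varepsilon)M_p$, then \eqref{eq:goal} holds with high probability for both dynamics (Theorem \ref{th:exact}). At load $\alpha N^{p-1}$ with $\alpha$ small, the same inputs are corrected up to an exponentially small fraction of errors (Theorem \ref{th:linear}).
\item If $\rho>\rho_p$, then \eqref{eq:goal} fails as soon as there are three patterns (Theorem \ref{th:radius}). If $M\ge(1+\varepsilon)M_p$, the pattern is not a fixed point (Theorem \ref{th:load}).
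\end{enumerate}
Thus the worst-case radius does not shrink as the load increases to capacity. Its first values are $\rho_3\approx0.2071$, $\rho_4\approx0.2212$ and $\rho_5\approx0.2284$. No decoder can exceed $1/4$, since two patterns are at distance about $N/2$. The network approaches this limit at the rate $\rho_p=\frac14-\frac{\log2}{8(p-1)}+O(p^{-2})$. Table \ref{tab} compares these results with earlier ones.

\begin{table}[ht]
\centering
\caption{Retrieval guarantees for random patterns.}\label{tab}
\begin{tabular}{lllll}
\toprule
 & Degree & Errors & Load & Radius\\
\midrule
Koml\'os and Paturi \cite{KP88} & $2$ & arbitrary & $N/(4\log N)$ & at least $0.024$\\
Burshtein \cite{Bur98} & $p$ & random & $cN^{p-1}/\log N$ & $1/2$\\
\cite{DHLUV17,Gay25} & $p\ge3$ & none & $M_p$ & fixed point only\\
Theorems \ref{th:exact}, \ref{th:radius}, \ref{th:load} & $p\ge3$ & arbitrary & $M_p$, sharp & $\rho_p$, sharp\\
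\bottomrule
\end{tabular}
\end{table}

Two steps lead to the exact constant. First, at every state, all but a bounded number of patterns together contribute a field of small $\ell_1$ norm. This reduces the adversary's problem to one on a discrete cube of bounded dimension. Second, an inequality for Rademacher sums shows that below $\rho_p$ the remaining patterns can mislead at most one eighth of the neurons.

\subsection{Organization}

Section \ref{sec:upper} gives the sufficient conditions and Section \ref{sec:lower} shows that they are necessary. Section \ref{sec:con} discusses what is left open. Appendices \ref{appA} and \ref{appB} prove the results of Sections \ref{sec:upper} and \ref{sec:lower}, using the lemmas of Appendix \ref{appC}.

\subsection{Notations and preliminaries}

Write $[n]=\{1,\dots,n\}$ and $\br t=|t|+N^{-1/2}$. The overlap of $y\in\mathbb R^N$ with pattern $\mu$ is $m_\mu(y)=\xi^\mu\cdot y/N$. For states $c$ and $x$, let
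\[
U_c(x)=\{i:\ c_ih_i(x)\le0\},\qquad U_\nu=U_{\xi^\nu}.
\]
An update at $x$ sets any neuron $i\notin U_c(x)$ to $c_i$. In particular $d(T(x),c)\le|U_c(x)|$.

``With high probability'' (w.h.p.) means with probability $1-o(1)$ over the patterns as $N\to\infty$. The symbols $\Prob_{\rm u}$ and $\E_{\rm u}$ refer to the update order, with the patterns held fixed. Constants $C,C_0,C_1,\dots$ depend only on the activation.

\begin{definition}[Admissible activation]\label{def:adm}
A sequence $g_N\in C^1([-2,2])$ is \emph{admissible of order} $q\ge2$ if the following hold.
\begin{enumerate}
\item[(G1)] $|g_N(t)|\le C\br t^q$ and $|g_N'(t)|\le C\br t^{q-1}$.
\item[(G2)] $g_N\to f$ uniformly on $[-1,1]$. The limit satisfies $f(1)=1$ and $|f(-t)|\le f(t)$ for $t\in[0,1]$, and $f(t)/t^2$ is positive and nondecreasing on $(0,1]$.
\item[(G3)] $N^{q/2}g_N(z/\sqrt N)\to G(z)$ locally uniformly, and $\kappa:=\E\,G(Z)^2>0$ for $Z\sim N(0,1)$.
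\end{enumerate}
\end{definition}

We assume throughout that $g_N$ is admissible. Then $f$ is Lipschitz, is strictly increasing on $[0,1]$, and satisfies $|f(t)|\le t^2$. Let $\rho_f$ be the unique root in $(0,1/4)$ of
\begin{equation}\label{eq:rhof}
f(1-2\rho)=2f(2\rho).
\end{equation}
By (G2), $\frac12=f(2\rho_f)/f(1-2\rho_f)\le(2\rho_f)^2/(1-2\rho_f)^2$. Hence
\begin{equation}\label{eq:fifth}
\rho_f\ge(\sqrt2-1)/2>1/5 .
\end{equation}

The standard networks of degree $p\ge3$ are admissible with $q=p-1$ and $\rho_f=\rho_p$.
\begin{itemize}
\item The Krotov--Hopfield rule has $g_N(t)=\frac N2\{F(t+\frac1N)-F(t-\frac1N)\}$ with $F(t)=t^p/p$. Here $f(t)=G(t)=t^{p-1}$ and $\kappa=(2p-3)!!$.
\item The rectified choice $F(t)=t_+^p/p$ has $f(t)=G(t)=t_+^{p-1}$ and $\kappa=(2p-3)!!/2$.
\item The Hebbian rule with distinct indices \cite{AA87,Gar87} has $g_N(t)=N^{-q/2}P_q(\sqrt Nt)$, where $P_0=1$, $P_1(z)=z$ and $P_{k+1}=zP_k-k(1-k/N)P_{k-1}$. Here $f(t)=t^{p-1}$, $G$ is the monic Hermite polynomial of degree $p-1$, and $\kappa=(p-1)!$.
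\end{itemize}

\section{Retrieval from arbitrary errors}\label{sec:upper}

A trajectory passes through two phases. In the first, the errors may be correlated with other patterns, and the shape of $f$ decides the outcome. In the second, few errors remain, and the outcome depends on the margins at the stored pattern.

\subsection{First phase: reduction to a small fraction of errors}

\begin{proposition}[Uniform decomposition of the field]\label{prop:field}
There are constants $c_0\in(0,1/4]$ and $C_0$ with the following property. Fix $\alpha\in(0,1]$ and let $M\le\alpha N^q$. Put $\tau=c_0\sqrt\alpha$ and $\Lambda(x)=\{\mu:|m_\mu(x)|>\tau\}$. Then w.h.p.\ every $x\in\{\pm1\}^N$ satisfies $|\Lambda(x)|\le2/\tau^2$ and
\begin{equation}\label{eq:field}
h(x)=\sum_{\mu\in\Lambda(x)}f(m_\mu(x))\,\xi^\mu+R(x),\qquad \|R(x)\|_1\le C_0\sqrt\alpha\,N.
\end{equation}
\end{proposition}

We do not bound the individual coordinates of $R(x)$. It is enough that at most $C_0\sqrt\alpha N/\gamma$ of them reach a given level $\gamma$.

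\begin{theorem}[Coarse correction]\label{th:coarse}
For each $\varepsilon\in(0,\rho_f)$ there is $\alpha_1\in(0,1]$ such that the following holds. Fix $\alpha\in(0,\alpha_1]$ and let $M\le\alpha N^q$. Then w.h.p., for all $\nu$ and $x$:
\begin{enumerate}
\item if $d(x,\xi^\nu)\le(\rho_f-\varepsilon)N$, then $|U_\nu(x)|\le N/7$;
\item if $d(x,\xi^\nu)\le N/6$, then $|U_\nu(x)|\le C_1\sqrt\alpha N$.
\end{enumerate}
\end{theorem}

\subsection{Second phase: exact retrieval}

For $\eta>0$, collect the neurons that have a small margin at the stored pattern itself:
\[
B_\nu(\eta)=\{i:\ \xi_i^\nu h_i(\xi^\nu)<\eta\}.
\]
Apart from these neurons, the update contracts toward the pattern.

\begin{proposition}[Contraction]\label{prop:contract}
Fix $\varepsilon\in(0,\rho_f)$ and $\eta\in(0,1/2)$. There are $\delta\in(0,1/6]$ and $\alpha_2>0$ such that, if $M\le\alpha_2N^q$, then w.h.p.\ the following hold for all $\nu$ and $x$, with $k=d(x,\xi^\nu)$. If $k\le(\rho_f-\varepsilon)N$, then
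\begin{equation}\label{eq:global}
|U_\nu(x)|\le|B_\nu(\eta)|+\tfrac67k
\qquad\text{and}\qquad d(T(T(x)),\xi^\nu)\le\delta N/2 .
\end{equation}
If $k\le\delta N$, then
\begin{equation}\label{eq:local}
|U_\nu(x)|\le|B_\nu(\eta)|+\frac k2\Big(\frac k{\delta N}\Big)^{1/3}.
\end{equation}
\end{proposition}

Below capacity $B_\nu(\eta)$ is empty for small $\eta$, which gives the main theorem. Put
\[
t_{\rm par}=2+\lceil\log_{4/3}\log_2N\rceil,\qquad t_{\rm asy}=\lceil14N\log N\rceil .
\]

\begin{theorem}[Exact retrieval]\label{th:exact}
Fix $\varepsilon\in(0,\rho_f)$ and an index $\nu$, and assume
\begin{equation}\label{eq:capacity}
M\le(1-\varepsilon)\frac{N^q}{2\kappa\log N}.
\end{equation}
Then w.h.p.\ $T(\xi^\nu)=\xi^\nu$, and for every $x^0$ with $d(x^0,\xi^\nu)\le(\rho_f-\varepsilon)N$:
\begin{enumerate}
\item the parallel dynamics satisfies $x^t=\xi^\nu$ for all $t\ge t_{\rm par}$;
\item the asynchronous dynamics satisfies $\Prob_{\rm u}(x^t=\xi^\nu\text{ for all }t\ge t_{\rm asy})\ge1-2/N$.
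\end{enumerate}
If the right side of \eqref{eq:capacity} is divided by $q+1$, these conclusions hold w.h.p.\ for all $\nu\in[M]$ simultaneously.
\end{theorem}

\begin{theorem}[Retrieval at load of order $N^q$]\label{th:linear}
For each $\varepsilon\in(0,\rho_f)$ there is $\alpha_3>0$ such that the following holds. Fix $\alpha\in(0,\alpha_3]$ and let $M\le\alpha N^q$. Then w.h.p., for all $\nu$ and all $x^0$ with $d(x^0,\xi^\nu)\le(\rho_f-\varepsilon)N$, the parallel dynamics satisfies
\[
d(x^t,\xi^\nu)\le N\exp\Big(-\frac{1-\varepsilon}{2\kappa\alpha}\Big)\qquad\text{for all }t\ge t_{\rm par}.
\]
For the asynchronous dynamics, the same bound holds for $\E_{\rm u}\,d(x^{t_{\rm asy}},\xi^\nu)$.
\end{theorem}

\begin{remark}[The contraction argument]
To prove \eqref{eq:local}, we compare $h(x)$ with the field at the intended fixed point. Each wrong decision outside $B_\nu(\eta)$ then requires a perturbation of size at least $\eta$. Error-reduction estimates for associative memories go back to \cite{KP88}. Liu et al.\ \cite[Proposition 2.1]{LLZY25} use the same centering and counting of threshold crossings to prove that iterative hard thresholding converges to an oracle estimator. The perturbation bound needed here, for a nonlinear field and up to $N^q$ patterns, is Lemma \ref{lem:increment}.
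\end{remark}

\section{Lower bounds for worst-case retrieval}\label{sec:lower}

Theorem \ref{th:exact} restricts both the radius and the load. Neither restriction can be relaxed.

\subsection{How the radius limits retrieval}

Take distinct indices $\nu,\mu,\mu'$ and define
\[
Q=\{i:\ \xi_i^\mu=\xi_i^{\mu'}=-\xi_i^\nu\},\qquad
\chi=\sgn(\xi^\nu+\xi^\mu+\xi^{\mu'}).
\]
The state $\chi$ is the three-pattern mixture of \cite{AGS85}. It differs from $\xi^\nu$ exactly on $Q$, which has about $N/4$ sites. Flipping $\rho N$ sites of $Q$ produces overlaps close to $(1-2\rho,2\rho,2\rho)$. The two competing patterns then outweigh the target on all of $Q$ once $2f(2\rho)>f(1-2\rho)$.

\begin{theorem}[Necessity of the radius condition]\label{th:radius}
For each $\varepsilon\in(0,1/4-\rho_f)$ there are $\alpha_4,c>0$ such that, if $3\le M\le\alpha_4N^q$, then w.h.p.\ the following holds for all distinct $\nu,\mu,\mu'$. Let $x^0$ be obtained from $\xi^\nu$ by flipping the first $\lfloor(\rho_f+\varepsilon)N\rfloor$ sites of $Q$.
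\begin{enumerate}
\item The parallel dynamics satisfies $d(x^t,\xi^\nu)\ge\rho_fN$ and $d(x^t,\chi)\le\varepsilon N$ for all $t\ge1$.
\item With $\Prob_{\rm u}$-probability $1-o(1)$, the asynchronous dynamics satisfies $d(x^t,\xi^\nu)\ge\rho_fN$ for all $t\le e^{cN}$, and $d(x^t,\chi)\le\varepsilon N$ for all $N/c\le t\le e^{cN}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Permanent trapping]
For the Krotov--Hopfield rule, the restriction $t\le e^{cN}$ can be removed. Each flip increases the integer $\sum_\mu(\xi^\mu\cdot x)^p$, so there are at most $2MN^p$ flips. Away from a fixed point, each step flips a neuron with probability at least $1/N$. By Markov's inequality, a fixed point is reached before time $e^{cN}$ with probability $1-o(1)$.
\end{remark}

\subsection{How the load limits retrieval}

The next result shows that the range \eqref{eq:capacity} is maximal. Its proof adapts the negative association argument that Bovier \cite{Bov99} used for the Hopfield network.

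\begin{theorem}[Necessity of the load condition]\label{th:load}
Fix $\varepsilon>0$ and an index $\nu$. If $M\ge(1+\varepsilon)N^q/(2\kappa\log N)$, then w.h.p.\ $T(\xi^\nu)\ne\xi^\nu$.
\end{theorem}

Let $r_\nu$ be the largest integer $k$ such that every parallel trajectory starting within distance $k$ of $\xi^\nu$ converges to $\xi^\nu$. Set $r_\nu=-1$ if $\xi^\nu$ is not a fixed point. Theorems \ref{th:exact}, \ref{th:radius} and \ref{th:load} give the following description.

\begin{corollary}[The worst-case radius]
Fix $\varepsilon\in(0,1)$ and an index $\nu$. If $3\le M\le(1-\varepsilon)N^q/(2\kappa\log N)$, then $r_\nu/N\to\rho_f$ in probability. If $M\ge(1+\varepsilon)N^q/(2\kappa\log N)$, then w.h.p.\ $r_\nu=-1$.
\end{corollary}

\section{Conclusion and discussion}\label{sec:con}

Capacity and worst-case radius are governed by different parts of the activation. The capacity depends on its behaviour at scale $N^{-1/2}$, through $q$ and $\kappa$. The radius depends on its behaviour at scale one, through \eqref{eq:rhof}. To leading order, an adversary who can use polynomially many patterns does no better than one who uses two.

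The formula does not extend to the Hopfield network. For $f(t)=t$, equation \eqref{eq:rhof} would give $1/6$. Take $M=6$ and $\rho<3/16$. Flip all sites where the five other patterns disagree with the target, and spend the remaining errors evenly on the sites where exactly four disagree. Each competing overlap then tends to $v=\frac1{40}+\frac65\rho$. We have $3v>1-2\rho$ as soon as $\rho>37/224$, which is below $1/6$. One parallel step then reaches a spurious fixed point with overlaps close to $(\frac58,\frac14,\frac14,\frac14,\frac14,\frac14)$.

We do not determine the radius when the adversary also chooses the update order. We also do not determine the largest $\alpha$ allowed in Theorem \ref{th:linear}, or prove that the factor $q+1$ in Theorem \ref{th:exact} is necessary.

\appendix

\section{Proof of the retrieval guarantees}\label{appA}

\subsection{Some abbreviations and preliminaries}

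For a single pattern $\xi$, write $m=\xi\cdot x/N$ and $\varphi_i(\xi;x)=\xi_ig_N(m-\xi_ix_i/N)$, so that $h(x)=\sum_\mu\varphi(\xi^\mu;x)$. The argument of $g_N$ does not depend on $\xi_i$. Hence $\E\,\varphi(\xi;x)=0$ for fixed $x$. Define
\[
a(t)=\tfrac12\{g_N(t+\tfrac1N)+g_N(t-\tfrac1N)\},\qquad
b(t)=\tfrac12\{g_N(t+\tfrac1N)-g_N(t-\tfrac1N)\}.
\]
Checking the two cases $\xi_ix_i=\pm1$ gives
\begin{equation}\label{eq:ab}
\varphi(\xi;x)=a(m)\,\xi-b(m)\,x .
\end{equation}
By (G1), for $|t|\le1$,
\begin{equation}\label{eq:abbound}
|a(t)|\le C\br t^q,\qquad |a'(t)|\le C\br t^{q-1},\qquad |b(t)|\le C\br t^{q-1}/N .
\end{equation}

If $X=w\cdot\xi$ with $\|w\|_2\le1$, then $\E e^{X^2/4}\le\sqrt2$. Let $V$ be one plus the sum of at most three such squares $X^2$. H\"older's inequality gives $\E e^{V/12}\le2$, and therefore
\begin{equation}\label{eq:V}
\E\big[V^{q+1}e^{V/24}\big]\le C .
\end{equation}

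Finally, let $Y_1,\dots,Y_n$ be independent copies of a variable $Y$ with $\E[Y^2e^{\lambda|Y|}]\le v$, where $\lambda>0$. The inequality $e^y\le1+y+\frac12y^2e^{|y|}$ and Markov's inequality give
\begin{equation}\label{eq:exp}
\Prob\Big(\sum_{j=1}^n(Y_j-\E Y)\ge u\Big)\le\exp\big(-\lambda u+\tfrac12n\lambda^2v\big).
\end{equation}

\subsection{Proof of Proposition \ref{prop:field}}

\paragraph{Step 1 (Small overlaps).}
Fix $x,y\in\{\pm1\}^N$ and put
\[
Y=y\cdot\varphi(\xi;x)\,\one\{|m|\le\tau\},\qquad
X_1=\frac{\xi\cdot x}{\sqrt N},\qquad X_2=\frac{\xi\cdot y}{\sqrt N},\qquad V=1+X_1^2+X_2^2 .
\]
We have $|\xi\cdot y|\br m=|X_2|(|X_1|+1)\le V$. Thus \eqref{eq:ab} and \eqref{eq:abbound} give $|Y|\le C\br m^{q-1}V\one\{|m|\le\tau\}$. For large $N$, the event $|m|\le\tau$ implies $\br m\le2\tau\le1$. Also $\br m\le\sqrt{2V/N}$ always. Since $q\ge2$, we obtain
\begin{equation}\label{eq:twobounds}
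|Y|\le C\tau V,\qquad Y^2\le CN^{-(q-1)}V^{q+1}.
\end{equation}

Take $\lambda=\alpha^{-1/2}$, and choose $c_0\le1/4$ so small that the first bound gives $\lambda|Y|\le V/24$. The second bound and \eqref{eq:V} then give $\E[Y^2e^{\lambda|Y|}]\le CN^{-(q-1)}$.

The variable $y\cdot\varphi(\xi;x)$ is centered and bounded by $CN$. So $|\E Y|\le CNe^{-\tau^2N/2}$, and $M|\E Y|\le1$ for large $N$. By \eqref{eq:exp} and $M\le\alpha N^q$,
\[
\Prob\Big(\sum_{\mu\notin\Lambda(x)}y\cdot\varphi(\xi^\mu;x)\ge1+C'\sqrt\alpha N\Big)\le\exp(-C'N+CN).
\]
Take $C'=C+3$ and a union bound over the $4^N$ pairs $(x,y)$. With probability at least $1-e^{-N}$, every $x$ satisfies
\begin{equation}\label{eq:small}
\Big\|\sum_{\mu\notin\Lambda(x)}\varphi(\xi^\mu;x)\Big\|_1\le1+C'\sqrt\alpha N .
\end{equation}

\paragraph{Step 2 (Large overlaps).}
Apply Lemma \ref{lem:equi} with $K=\lceil2/\tau^2\rceil$. If $\Lambda(x)$ contained $K$ indices, \eqref{eq:bessel} would give $2\le K\tau^2\le1+o(1)$. Hence $|\Lambda(x)|\le K-1\le2/\tau^2$. By (G2), $\varphi_i(\xi^\mu;x)=f(m_\mu(x))\xi_i^\mu+o(1)$ uniformly in $i,\mu,x$. Summing over $\Lambda(x)$ and adding \eqref{eq:small} proves \eqref{eq:field} with $C_0=C'+1$. \qed

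\subsection{Proof of Theorem \ref{th:coarse}}

Work on the events of Proposition \ref{prop:field} and of Lemma \ref{lem:equi} with $K=\lceil2/\tau^2\rceil$. All $o(1)$ terms below are uniform in $\nu$ and $x$. In both parts of the theorem $m_\nu(x)\ge1/2$, so $\nu\in\Lambda(x)$.

Put $J=\Lambda(x)\setminus\{\nu\}$, and give site $i$ the label $z(i)=(\xi_i^\nu\xi_i^\mu)_{\mu\in J}$. Each label in $\{\pm1\}^J$ is carried by $(2^{-|J|}+o(1))N$ sites. Let $\theta(z)$ be the fraction of the sites with label $z$ at which $x_i\ne\xi_i^\nu$. With $z$ uniform on $\{\pm1\}^J$, define
\[
\rho=\E_z\theta(z),\qquad v_\mu=-2\E_z[\theta(z)z_\mu].
\]
Since $\xi_i^\nu x_i=1-2\cdot\one\{x_i\ne\xi_i^\nu\}$, we have $d(x,\xi^\nu)/N=\rho+o(1)$ and $m_\mu(x)=v_\mu+o(1)$ for $\mu\in J$. So \eqref{eq:field} becomes
\begin{equation}\label{eq:margin}
\xi_i^\nu h_i(x)=f(1-2\rho)+\sum_{\mu\in J}f(v_\mu)z_\mu(i)+\xi_i^\nu R_i(x)+o(1).
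\end{equation}

For part 1, we have $\rho\le\rho_f-\varepsilon/2$ when $N$ is large. Let $\gamma=f(1-2\rho_f+\varepsilon)-f(1-2\rho_f)>0$. By \eqref{eq:eighth} in Lemma \ref{lem:cube}, the sum in \eqref{eq:margin} exceeds $-f(1-2\rho_f)$ at all but $N/8+o(N)$ sites. Wherever it does, $\xi_i^\nu h_i(x)\ge\gamma/2-|R_i(x)|$. Therefore
\[
|U_\nu(x)|\le N/8+o(N)+2C_0\sqrt\alpha N/\gamma\le N/7
\]
if $\alpha_1$ is small enough.

For part 2, we have $\rho\le1/6+o(1)$, so $2\rho/(1-2\rho)^2\le3/4+o(1)$. By \eqref{eq:l1} and \eqref{eq:margin}, every site satisfies $\xi_i^\nu h_i(x)\ge f(2/3)/5-|R_i(x)|$. The claim follows with $C_1=5C_0/f(2/3)$. \qed

\subsection{Proof of Proposition \ref{prop:contract}}

Let $C_2$ be the constant of Lemma \ref{lem:increment}, and put $\delta=\min\{1/6,(\eta/(2C_2))^3\}$. Choose $\alpha_2\le\alpha_1$ with $C_1\sqrt{\alpha_2}\le\delta/2$. Work on the events of Lemma \ref{lem:increment} and of Theorem \ref{th:coarse} with $\alpha=\alpha_2$.

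We first prove \eqref{eq:local}. It is trivial for $k=0$, so let $1\le k\le\delta N$. Each site of $I=U_\nu(x)\setminus B_\nu(\eta)$ has $|h_i(x)-h_i(\xi^\nu)|\ge\eta$. If $|I|\ge k$, Lemma \ref{lem:increment} applied to $k$ of these sites would give $\eta k\le C_2\delta^{1/3}k\le\eta k/2$. Hence $|I|<k$. The lemma applied to $I$ now gives $\eta|I|\le C_2k(k/N)^{1/3}$, which implies \eqref{eq:local}.

For the first inequality in \eqref{eq:global}, there are three cases.
\begin{itemize}
\item If $k\le\delta N$, use \eqref{eq:local}.
\item If $\delta N<k\le N/6$, then $|U_\nu(x)|\le\delta N/2\le k/2$ by part 2 of Theorem \ref{th:coarse}.
\item If $k>N/6$, then $|U_\nu(x)|\le N/7\le6k/7$ by part 1.
\end{itemize}
The second inequality follows by applying part 1 to $x$ and part 2 to $T(x)$. \qed

\subsection{Proof of Theorem \ref{th:exact}}

Take $\eta=\varepsilon/4$, and apply Lemma \ref{lem:weak} with $\alpha=(1-\varepsilon)/(2\ell\kappa\log N)$, where $\ell=1$ or $\ell=q+1$. This gives
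\[
\Prob(B_\nu(\eta)\ne\emptyset)\le N^{1-\ell(1-\varepsilon/2)/(1-\varepsilon)}+o(N^{-q}).
\]
For $\ell=1$ the right side is $o(1)$. For $\ell=q+1$ it is $o(N^{-q})$, which permits a union bound over $\nu$. We may thus assume $B_\nu(\eta)=\emptyset$, and in particular $T(\xi^\nu)=\xi^\nu$. We also work on the event of Proposition \ref{prop:contract}, with $\varepsilon/2$ in place of $\varepsilon$.

For the parallel dynamics, put $e_t=d(x^t,\xi^\nu)/(\delta N)$. Then $e_2\le1/2$ by \eqref{eq:global}, and $e_{t+1}\le e_t^{4/3}$ for $t\ge2$ by \eqref{eq:local}. So $e_t\le2^{-(4/3)^{t-2}}\le1/N$ for $t\ge t_{\rm par}$. The distance is then an integer at most $\delta<1$, so it is zero.

For the asynchronous dynamics, apply Lemma \ref{lem:drift} with centre $\xi^\nu$, $n_0=|B_\nu(\eta)|$, $k_0=(\rho_f-\varepsilon)N$ and $k_1=(\rho_f-\varepsilon/2)N$. Whenever $16n_0\le k_0$, it gives for large $N$
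\begin{equation}\label{eq:asy}
\E_{\rm u}\,d(x^{t_{\rm asy}},\xi^\nu)
\le7n_0+\frac1N+N(t_{\rm asy}+1)\Big(\frac{13}{12}\Big)^{1-\varepsilon N/2}
\le7n_0+\frac2N .
\end{equation}
Here $n_0=0$ and $\xi^\nu$ is absorbing, so Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{th:linear}}

Take $\eta=\varepsilon/4$, and use Proposition \ref{prop:contract} with $\varepsilon/2$ as above. Put $\bar\pi=\exp(-(1-\varepsilon/2)/(2\kappa\alpha))$. By Lemma \ref{lem:weak}, w.h.p.\ $|B_\nu(\eta)|\le2\bar\pi N$ for all $\nu$. Choose $\alpha_3\le\alpha_2$ so small that, for $\alpha\le\alpha_3$,
\[
2\bar\pi\le\delta/2,\qquad 32\bar\pi\le\rho_f-\varepsilon,\qquad 15\bar\pi\le e^{-(1-\varepsilon)/(2\kappa\alpha)} .
\]

For the parallel dynamics, let $d_t=d(x^t,\xi^\nu)$. We have $d_2\le\delta N/2$. By \eqref{eq:local} and induction, $d_t\le\delta N$ and $d_{t+1}\le2\bar\pi N+d_t/2$ for all $t\ge2$. Thus $d_t\le4\bar\pi N+2^{-t}N\le5\bar\pi N$ for $t\ge t_{\rm par}$ and large $N$. For the asynchronous dynamics, \eqref{eq:asy} gives the bound $14\bar\pi N+2/N\le15\bar\pi N$. \qed

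\section{Proof of the lower bounds}\label{appB}

\subsection{Proof of Theorem \ref{th:radius}}

Put $\rho=\rho_f+\varepsilon$ and $\gamma=2f(2\rho)-f(1-2\rho)>0$. Call a state \emph{balanced} if it meets two conditions:
\begin{itemize}
\item for some $s\in[\rho,1/4]$, its overlaps with $\xi^\nu,\xi^\mu,\xi^{\mu'}$ are within $N^{-1/4}$ of $1-2s,2s,2s$;
\item all its other overlaps have absolute value at most $N^{-1/4}$.
\end{itemize}

Work on the events of Proposition \ref{prop:field} with $\alpha=\alpha_4$, to be chosen below, and of Lemma \ref{lem:equi} with $K=\lceil2/\tau^2\rceil$. Then $|Q|=N/4+O(N^{2/3})$. The first condition holds with error $O(N^{-1/3})$ for $x^0$ with $s=\rho$, and for $\chi$ with $s=1/4$. Both states are independent of the other $M-3$ patterns. By Hoeffding's inequality and a union bound over at most $M^4$ choices of indices, w.h.p.\ their other overlaps are all at most $N^{-1/3}$ in absolute value. We assume this too, so $x^0$ and $\chi$ are balanced.

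\paragraph{Step 1 (Near a balanced state, the field points to $\chi$).}
For $s\in[\rho,1/4]$, consider
\[
\chi_i\big\{f(1-2s)\xi_i^\nu+f(2s)(\xi_i^\mu+\xi_i^{\mu'})\big\}.
\]
On $Q$ it equals $2f(2s)-f(1-2s)\ge\gamma$. Off $Q$ it is at least $f(1-2s)\ge f(1/2)\ge\gamma$.

Let $y$ be balanced and $d(x,y)\le\zeta N$, where $0<\zeta\le\varepsilon/2$. The three main overlaps of $x$ are within $2\zeta$ of those of $y$. By \eqref{eq:fifth} they exceed $1/4$, so $\nu,\mu,\mu'\in\Lambda(x)$. Let $J$ be the rest of $\Lambda(x)$. By $|f(t)|\le t^2$ and \eqref{eq:bessel},
\[
\sum_{j\in J}|f(m_j(x))|\le\sum_{j\in J}m_j(x-y)^2+o(1)\le4\zeta+o(1).
\]
Since $f$ is Lipschitz, \eqref{eq:field} gives $\chi_ih_i(x)\ge\gamma-C\zeta-o(1)-|R_i(x)|$. Fix $\zeta\le\varepsilon/2$ with $C\zeta\le\gamma/4$. Then
\begin{equation}\label{eq:nearbal}
|U_\chi(x)|\le\beta N,\qquad \beta:=2C_0\sqrt{\alpha_4}/\gamma,
\end{equation}
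for every $x$ within distance $\zeta N$ of a balanced state. The choice of $\zeta$ does not depend on $\alpha_4$. Now choose $\alpha_4\le1$ so that $\beta(1+\log(8/\zeta))\le\zeta/32$.

\paragraph{Step 2 (Parallel dynamics).}
By \eqref{eq:nearbal}, $d(x^1,\chi)\le\beta N\le\zeta N$. Since $\chi$ is balanced, induction gives the same bound for all $t\ge1$. Also $d(\chi,\xi^\nu)=|Q|\ge\rho N$, which proves part 1.

\paragraph{Step 3 (Asynchronous dynamics: approach to $\chi$).}
Define a comparison process with $y^0=x^0$. It uses the same update sites as $x^t$, and sets the chosen coordinate $i$ to $\chi_i$. Then
\[
\E_{\rm u}y^t=\chi+(1-1/N)^t(x^0-\chi).
\]
Let $t_1=\lceil N\log(8/\zeta)\rceil$, so that $\E_{\rm u}d(y^{t_1},\chi)\le\zeta N/8$.

Changing one update site changes at most two coordinates of $y^t$. By the bounded differences inequality, for $t\le t_1$ each overlap of $y^t$ is within $N^{-1/3}$ of its mean except with probability $2\exp(-N^{4/3}/(8t_1))$. The same inequality applies to $d(y^{t_1},\chi)/N$. By a union bound, with probability $1-o(1)$ all of $y^0,\dots,y^{t_1}$ are balanced and $d(y^{t_1},\chi)\le\zeta N/4$.

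The distance $D_t=d(x^t,y^t)$ can increase only when the chosen site lies in $U_\chi(x^t)$, and then by one. Stop at time $t_1$, or earlier if $y^t$ is unbalanced or $D_t>\zeta N$. By \eqref{eq:nearbal}, the number of increases before stopping is stochastically dominated by a $\mathrm{Bin}(t_1,\beta)$ variable. Its mean is at most $\zeta N/32$, so it is at most $\zeta N/4$ with probability $1-o(1)$.

With probability $1-o(1)$ we therefore have $D_t\le\zeta N/4$ for all $t\le t_1$, and $d(x^{t_1},\chi)\le\zeta N/2$. During this period $d(y^t,\xi^\nu)\ge\lfloor\rho N\rfloor$, so $d(x^t,\xi^\nu)\ge\rho_fN$.

\paragraph{Step 4 (Asynchronous dynamics: trapping).}
From time $t_1$, apply Lemma \ref{lem:drift} with centre $\chi$, $n_0=\beta N$, $k_0=\zeta N/2$ and $k_1=\zeta N$. Its hypotheses follow from \eqref{eq:nearbal} and $\beta\le\zeta/32$. The probability of leaving the ball of radius $\zeta N$ around $\chi$ within $t$ further steps is at most $(t+1)(13/12)^{1-\zeta N/2}$. This is $o(1)$ for $t\le e^{cN}$ when $c$ is small. Decreasing $c$ so that $N/c\ge t_1$ proves part 2. \qed

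\subsection{Proof of Theorem \ref{th:load}}

Use the notation of Lemma \ref{lem:cond}, and put $\alpha=M/N^q$. Conditionally on $\mathcal S$, the last sum in \eqref{eq:Delta} has independent centered terms and variance
\[
\sigma^2=\sum_{\mu\ne\nu}(1-s_\mu^2)a(s_\mu)^2 .
\]
Lemma \ref{lem:cond}, together with the inequalities of Chebyshev and Markov, gives
\[
\sigma^2=(\kappa+o_P(1))\alpha,\qquad D=O_P(\sqrt{\alpha/N}),\qquad
\sum_{\mu\ne\nu}|a(s_\mu)|^3=O_P(MN^{-3q/2}).
\]
The error in the conditional Berry--Esseen theorem is thus $O_P(M^{-1/2})$. Because $q\ge2$, this is $O_P(\sqrt{\log N}/N)$. Moreover,
\[
\frac{g_N(1-1/N)+D}{\sigma}\le(1+o_P(1))\sqrt{\frac{2\log N}{1+\varepsilon}} .
\]
The standard lower bound for the Gaussian tail now gives
\[
\pi:=\Prob(\Delta_i<0\mid\mathcal S)\ge N^{-1/(1+\varepsilon)-o_P(1)}-O_P(\sqrt{\log N}/N).
\]
Hence $N\pi\to\infty$ in probability. The value of $\pi$ does not depend on $i$, so \eqref{eq:NA} yields
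\[
\Prob(\Delta_i\ge0\text{ for all }i\mid\mathcal S)\le(1-\pi)^N\to0\quad\text{in probability}.
\]
Take expectations. W.h.p.\ some $\Delta_i$ is negative, and then $T_i(\xi^\nu)\ne\xi_i^\nu$. \qed

\section{Auxiliary lemmas}\label{appC}

\subsection{Two inequalities on the discrete cube}

\begin{lemma}\label{lem:rad}
Let $z$ be uniform on $\{\pm1\}^n$. If $0\le w_j<1/2$ and $\sum_jw_j\le5/4$, then $\Prob(\sum_jw_jz_j\ge1)\le1/8$.
\end{lemma}

\begin{proof}
On the event in question, $\sum_{j:z_j=-1}w_j\le1/8$. So $z_j=1$ whenever $w_j>1/8$. Let $k$ be the number of such indices and $W$ their total weight. Let $S$ be the sum of $w_jz_j$ over the other indices. It is symmetric, with variance at most $(5/4-W)/8$. The probability to be bounded is at most $2^{-k}\Prob(S\ge1-W)$.

If $k\ge3$, we are done. If $k=2$, then $W<1$, and symmetry gives the bound $\frac14\cdot\frac12$. If $k\le1$, put $u=1-W>1/2$. By symmetry and Chebyshev's inequality,
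\[
\Prob(S\ge u)\le\frac{u+1/4}{16u^2},
\]
and the right side decreases in $u$. The resulting bounds are $\frac12\cdot\frac3{16}$ for $k=1$ and $\frac5{64}$ for $k=0$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\theta:\{\pm1\}^n\to[0,1]$ have mean $\rho<\rho_f$, and let $v_j=-2\E[\theta(z)z_j]$. Then
\begin{gather}
\sum_j|f(v_j)|\le\frac{2\rho}{(1-2\rho)^2}\,f(1-2\rho),\label{eq:l1}\\
\Prob\Big(\sum_jf(v_j)z_j\le-f(1-2\rho_f)\Big)\le\frac18.\label{eq:eighth}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $\rho>0$. Clearly $|v_j|\le2\rho$. We also have $\sum_jv_j^2\le2\rho$, a known bound that is equivalent for sets to the average distance inequality of \cite{AS92}. Indeed, the numbers $-v_j$ are the degree-one Fourier coefficients of $\theta(z)-\theta(-z)$, and $(\theta(z)-\theta(-z))^2\le\theta(z)+\theta(-z)$. Bessel's inequality gives the bound.

By (G2), $|f(v_j)|\le v_j^2f(2\rho)/(2\rho)^2$. Summing over $j$,
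\[
\sum_j|f(v_j)|\le\frac{f(2\rho)}{2\rho}.
\]
Since $f(2\rho)/(2\rho)^2\le f(1-2\rho)/(1-2\rho)^2$, this proves \eqref{eq:l1}.

Next put $w_j=|f(v_j)|/f(1-2\rho_f)=|f(v_j)|/(2f(2\rho_f))$. Then $w_j<1/2$, because $f$ is strictly increasing on $[0,1]$. Since $f(t)/t$ is nondecreasing, \eqref{eq:fifth} gives $\sum_jw_j\le1/(4\rho_f)<5/4$. Now \eqref{eq:eighth} follows from Lemma \ref{lem:rad} and the symmetry of the signs.
\end{proof}

\subsection{Uniform estimates for the patterns}

\begin{lemma}\label{lem:equi}
Fix $K\ge2$ and let $M\le N^q$. W.h.p.\ the following hold for all $J\subset[M]$ with $|J|\le K$. For each $s\in\{\pm1\}^J$, the fraction of sites $i$ with $(\xi_i^\mu)_{\mu\in J}=s$ is within $N^{-1/3}$ of $2^{-|J|}$. Moreover,
\begin{equation}\label{eq:bessel}
\sum_{\mu\in J}m_\mu(y)^2\le(1+4KN^{-1/3})\frac{\|y\|_2^2}N\qquad\text{for all }y\in\mathbb R^N.
\end{equation}
\end{lemma}

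\begin{proof}
By Hoeffding's inequality, each pair $(J,s)$ violates the first claim with probability at most $2e^{-2N^{1/3}}$. There are polynomially many pairs. The first claim implies $|m_\mu(\xi^{\mu'})|\le4N^{-1/3}$ for $\mu\ne\mu'$. The Gram matrix of $(\xi^\mu/\sqrt N)_{\mu\in J}$ therefore has norm at most $1+4KN^{-1/3}$, which gives \eqref{eq:bessel}.
\end{proof}

\begin{lemma}\label{lem:increment}
Let $M\le N^q$. With probability at least $1-1/N$, for all $\nu$, all $x$ with $k=d(x,\xi^\nu)\ge1$, and all $I\subset[N]$ with $|I|\le k$,
\[
\sum_{i\in I}|h_i(x)-h_i(\xi^\nu)|\le C_2k(k/N)^{1/3}.
\]
\end{lemma}

\begin{proof}
Condition on $\xi^\nu$. Fix $x$ at distance $k$ from it, and fix $y\in\{0,\pm1\}^N$ with exactly $k$ nonzero entries. For an independent pattern $\xi$, put $m=\xi\cdot x/N$ and $m'=\xi\cdot\xi^\nu/N$. By \eqref{eq:ab},
\[
Y:=y\cdot\{\varphi(\xi;x)-\varphi(\xi;\xi^\nu)\}
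=(y\cdot\xi)\{a(m)-a(m')\}-(y\cdot x)b(m)+(y\cdot\xi^\nu)b(m').
\]
This variable is centered. Let
\[
X_1=\frac{y\cdot\xi}{\sqrt k},\qquad X_2=\frac{(x-\xi^\nu)\cdot\xi}{2\sqrt k},\qquad X_3=\sqrt N\,m',\qquad V=1+X_1^2+X_2^2+X_3^2 .
\]
Then $|y\cdot\xi|\,|m-m'|\le kV/N$. The quantity $s=\br{m'}+|m-m'|$ satisfies $s\le4$ and $s\le C\sqrt{V/N}$. By \eqref{eq:abbound}, $|Y|\le Cs^{q-1}kV/N$. Hence
\[
|Y|\le C\frac kNV,\qquad Y^2\le C\frac{k^2}{N^{q+1}}V^{q+1}.
\]

Put $H=k\log(eN/k)$, so that $\max\{k,\log N\}\le H\le N$. Take $\lambda=c_1\sqrt{NH}/k\le c_1N/k$, with the constant $c_1$ so small that $\lambda|Y|\le V/24$. Let $Y_\mu$ be the value of $Y$ at $\xi=\xi^\mu$. By \eqref{eq:V} and \eqref{eq:exp},
\[
\Prob\Big(\sum_{\mu\ne\nu}Y_\mu\ge C'k\sqrt{H/N}\Big)\le\exp(-c_1C'H+CH)\le e^{-(q+5)H}
\]
for a large constant $C'$. For a given $k$, the number of triples $(\nu,x,y)$ is $M\binom Nk^22^k\le e^{(q+3)H}$. Summing over $k$, the total failure probability is at most $N\cdot N^{-2}$.

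The pattern $\xi^\nu$ itself contributes at most $Ck^2/N\le Ck\sqrt{H/N}$ to $y\cdot\{h(x)-h(\xi^\nu)\}$, because $g_N$ is uniformly Lipschitz. Finally, enlarge $I$ to $k$ sites, and let $y$ carry the signs of $h(x)-h(\xi^\nu)$ on these sites. The inequality $\sqrt{t\log(e/t)}\le Ct^{1/3}$ for $t\in(0,1]$ completes the proof.
\end{proof}

\subsection{Margins at a stored pattern}

Fix $\nu$. For $\mu\ne\nu$ put $z_i^\mu=\xi_i^\nu\xi_i^\mu$ and $s_\mu=N^{-1}\sum_iz_i^\mu$. The $z_i^\mu$ are independent uniform signs. Let $\mathcal S$ be the $\sigma$-field generated by the $s_\mu$, and define
\[
\Delta_i=\xi_i^\nu h_i(\xi^\nu),\qquad
D=\sum_{\mu\ne\nu}\{s_\mu a(s_\mu)-b(s_\mu)\},\qquad
A=\sum_{\mu\ne\nu}a(s_\mu)^2 .
\]

\begin{lemma}\label{lem:cond}
We have
\begin{equation}\label{eq:Delta}
\Delta_i=g_N(1-1/N)+D+\sum_{\mu\ne\nu}(z_i^\mu-s_\mu)a(s_\mu).
\end{equation}
Given $\mathcal S$, the terms of the last sum are independent and centered. For every bounded, nonnegative, monotone function $\psi$,
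\begin{equation}\label{eq:NA}
\E\Big[\prod_i\psi(\Delta_i)\Bigm|\mathcal S\Big]\le\prod_i\E[\psi(\Delta_i)\mid\mathcal S].
\end{equation}
The variables $N^{q/2}a(s_\mu)$ have bounded moments of every fixed order, and their second moment tends to $\kappa$. For each $r\ge2$ there is a constant $C(r)$ with
\begin{equation}\label{eq:moments}
\|D\|_{L^r}\le C(r)\sqrt M\,N^{-(q+1)/2},\qquad \|A-\E A\|_{L^r}\le C(r)\sqrt M\,N^{-q}.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:Delta} follows from \eqref{eq:ab}. Given $\mathcal S$, the vectors $(z_i^\mu a(s_\mu))_{i\in[N]}$ are independent over $\mu$, and each is a uniform permutation of a fixed vector. In particular $\E[z_i^\mu\mid\mathcal S]=s_\mu$.

We use three facts from \cite{JP83}. A uniform permutation of a fixed vector is negatively associated. A union of independent negatively associated families is negatively associated. Increasing functions of disjoint subfamilies are negatively associated. These show that $(\Delta_i)_i$ is conditionally negatively associated, which implies \eqref{eq:NA}.

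The variables $\sqrt N\br{s_\mu}$ have bounded moments of every fixed order. By \eqref{eq:abbound}, so do $N^{q/2}a(s_\mu)$. The latter converge in law to $G(Z)$ by (G3) and the central limit theorem. Their second moment therefore tends to $\kappa$.

Each term of $D$ is the conditional expectation of the centered variable $\xi_i^\nu\varphi_i(\xi^\mu;\xi^\nu)$, so it is centered. It is bounded by $C\br{s_\mu}^{q+1}$. The Marcinkiewicz--Zygmund inequality states that $\|\sum_{j\le n}Y_j\|_{L^r}\le C(r)\sqrt n\,\|Y_1\|_{L^r}$ for centered i.i.d.\ variables and $r\ge2$. It gives \eqref{eq:moments}.
\end{proof}

\begin{lemma}\label{lem:weak}
Fix $\eta\in(0,1/2)$. Let $M\le\alpha N^q$, where $\alpha\in[(\log N)^{-2},1]$ may depend on $N$. Put $\bar\pi=\exp(-(1-2\eta)/(2\kappa\alpha))$. Then
\[
\Prob(B_\nu(\eta)\ne\emptyset)\le N\bar\pi+o(N^{-q}),\qquad
\Prob\big(|B_\nu(\eta)|>N\bar\pi+N^{2/3}\big)=o(N^{-q}).
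\]
\end{lemma}

\begin{proof}
Use \eqref{eq:moments} with $r>4q$ and Markov's inequality. Outside an $\mathcal S$-measurable event of probability $o(N^{-q})$, both $|D|$ and $|A-\E A|$ are at most $N^{-1/4}$. In that case $A\le(\kappa+o(1))\alpha$. Hoeffding's inequality applied to \eqref{eq:Delta} then gives, for large $N$,
\[
\Prob(\Delta_i<\eta\mid\mathcal S)\le\exp\Big(-\frac{(1-\eta-o(1))^2}{2(\kappa+o(1))\alpha}\Big)\le\bar\pi .
\]
The first claim follows by a union bound.

By \eqref{eq:NA}, the conditional moment generating function of $\sum_i\one\{\Delta_i<\eta\}$ is at most that of an independent sum with the same marginals. So Hoeffding's bound applies to it. The sum exceeds $N\bar\pi+N^{2/3}$ with conditional probability at most $e^{-2N^{1/3}}$.
\end{proof}

\subsection{A drift bound for asynchronous updates}

\begin{lemma}\label{lem:drift}
Let $c$ be a state, called the centre, and let $0\le16n_0\le k_0<k_1$. Suppose that $|U_c(x)|\le n_0+\frac67d(x,c)$ whenever $d(x,c)\le k_1$. Run the asynchronous dynamics from $x^0$ with $d(x^0,c)\le k_0$. Put $d_t=d(x^t,c)$ and $\vartheta=\min\{t:d_t>k_1\}$. Then
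\[
\Prob_{\rm u}(\vartheta\le t)\le(t+1)(13/12)^{k_0+1-k_1},\qquad
\E_{\rm u}[d_t\one\{\vartheta>t\}]\le7n_0+Ne^{-t/(7N)} .
\]
\end{lemma}

\begin{proof}
Consider a state $x$ with error set $E=\{i:x_i\ne c_i\}$ of size $k\le k_1$. Write $U=U_c(x)$, $u_+=|U\setminus E|$ and $u_-=|E\setminus U|$. In one step, the distance increases by one with probability at most $u_+/N$. It decreases by one with probability at least $u_-/N$.

Since $u_+-u_-=|U|-k\le n_0-k/7$, the numbers $A_t=\E_{\rm u}[d_t\one\{\vartheta>t\}]$ satisfy
\[
A_{t+1}\le\Big(1-\frac1{7N}\Big)A_t+\frac{n_0}N .
\]
This proves the second bound.

For the first bound, let $\omega=13/12$. We have
\[
\E_{\rm u}[\omega^{d_{t+1}}\mid x^t=x]\le\omega^k\Big\{1+\frac{1-1/\omega}N(\omega u_+-u_-)\Big\},
\qquad \omega u_+-u_-\le\omega|U|-k\le\omega n_0-\frac k{14}.
\]
If $k\ge16n_0$, the conditional expectation is at most $\omega^k$. Otherwise it is at most $\omega^{k+1}\le\omega^{k_0+1}$. Hence $\E_{\rm u}\omega^{d_{t\wedge\vartheta}}\le(t+1)\omega^{k_0+1}$, and Markov's inequality gives the claim.
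\end{proof}

\begin{thebibliography}{99}

\bibitem{AA87} L.~F. Abbott and Y.~Arian. Storage capacity of generalized networks. \emph{Physical Review A}, 36:5091--5094, 1987.

\bibitem{AS92} I.~Alth\"ofer and T.~Sillke. An ``average distance'' inequality for large subsets of the cube. \emph{Journal of Combinatorial Theory, Series B}, 56:296--301, 1992.

\bibitem{AGS85} D.~J. Amit, H.~Gutfreund, and H.~Sompolinsky. Spin-glass models of neural networks. \emph{Physical Review A}, 32:1007--1018, 1985.

\bibitem{BZM22} H.~Bao, R.~Zhang, and Y.~Mao. The capacity of the dense associative memory networks. \emph{Neurocomputing}, 469:198--208, 2022.

\bibitem{Bov99} A.~Bovier. Sharp upper bounds on perfect retrieval in the Hopfield model. \emph{Journal of Applied Probability}, 36:941--950, 1999.

\bibitem{Bur98} D.~Burshtein. Long-term attraction in higher order neural networks. \emph{IEEE Transactions on Neural Networks}, 9:42--50, 1998.

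\bibitem{DHLUV17} M.~Demircigil, J.~Heusel, M.~L\"owe, S.~Upgang, and F.~Vermet. On a model of associative memory with huge storage capacity. \emph{Journal of Statistical Physics}, 168:288--299, 2017.

\bibitem{Gai26} M.~Gaikwad. Algorithmic analysis of dense associative memory: finite-size guarantees and adversarial robustness. arXiv:2604.12811, 2026.

\bibitem{Gar87} E.~Gardner. Multiconnected neural network models. \emph{Journal of Physics A}, 20:3453--3464, 1987.

\bibitem{Gay25} V.~Gayrard. Mixed memories in Hopfield networks. arXiv:2504.04879, 2025.

\bibitem{Hop82} J.~J. Hopfield. Neural networks and physical systems with emergent collective computational abilities. \emph{Proceedings of the National Academy of Sciences}, 79:2554--2558, 1982.

\bibitem{JP83} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{The Annals of Statistics}, 11:286--295, 1983.

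\bibitem{KP88} J.~Koml\'os and R.~Paturi. Convergence results in an associative memory model. \emph{Neural Networks}, 1:239--250, 1988.

\bibitem{KH16} D.~Krotov and J.~J. Hopfield. Dense associative memory for pattern recognition. In \emph{Advances in Neural Information Processing Systems 29}, pages 1172--1180, 2016.

\bibitem{LLZY25} S.~Liu, Z.~Li, Y.~Zhang, and J.~Yin. Exact recovery in the double sparse model: sufficient and necessary signal conditions. arXiv:2501.04551, 2025.

\bibitem{MPRV87} R.~J. McEliece, E.~C. Posner, E.~R. Rodemich, and S.~S. Venkatesh. The capacity of the Hopfield associative memory. \emph{IEEE Transactions on Information Theory}, 33:461--482, 1987.

\bibitem{Mim25} K.~Mimura, J.~Takeuchi, Y.~Sumikawa, Y.~Kabashima, and A.~C.~C. Coolen. Dynamical properties of dense associative memory. In \emph{International Conference on Learning Representations}, 2026. arXiv:2506.00851.

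\bibitem{New88} C.~M. Newman. Memory capacity in neural network models: rigorous lower bounds. \emph{Neural Networks}, 1:223--238, 1988.

\bibitem{SK26} Y.~Sumikawa and Y.~Kabashima. Testing the role of diagonal interactions in high-order Hopfield models via dynamical mean-field theory. arXiv:2604.03115, 2026.

\end{thebibliography}

\end{document}
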